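# The linear equations for refined enumerations of alternating sign matrices have a unique solution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fischer and Romik found linear equations for the numbers of alternating sign matrices with two prescribed top rows, and conjectured that these equations determine the numbers. Fischer extended the equations and the conjecture to any number $d$ of rows. We prove both conjectures. We also determine the spectrum of the operator behind the equations: it is that of the $d$-th exterior power of a Pascal matrix.

## 1. Introduction

Let $\alpha_n(k_1,\dots,k_n)$ be the polynomial that counts monotone triangles with bottom row $k_1<\dots<k_n$. For $0\le d\le n$ define numbers $A_n(i_1,\dots,i_d)$ by
$$\alpha_n(1,\dots,n-d,\,n-d+1+x_1,\dots,n+x_d)=\sum_{i_1,\dots,i_d=1}^n A_n(i_1,\dots,i_d)\prod_{r=1}^d\binom{x_r+i_r+r-2}{i_r-1}.$$
For $i_1<\dots<i_d$, the number $A_n(i_1,\dots,i_d)$ counts the $n\times n$ alternating sign matrices (ASMs) that begin with $d$ given rows whose column sums equal $1$ exactly in columns $i_1,\dots,i_d$ [F2, Theorem 1]. For $d=0$ it is the total number $a_n$ of ASMs.

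Let $A$ be an unknown array on $\{1,\dots,n\}^d$, taken to be $0$ when an index equals $n+1$. Let $N_l$ be the shift $i_l\mapsto i_l+1$. The array $A=A_n$ satisfies the following equations [F3, §1.4].

**(E1)** For all $i_1,\dots,i_d$,
$$A(i_1,\dots,i_d)=\sum_{j_1=i_1}^n\cdots\sum_{j_d=i_d}^n(-1)^{dn+j_1+\dots+j_d}\prod_{r=1}^d\binom{2n-i_r-d}{j_r-i_r}\,A(j_d,\dots,j_1).$$

**(E2)** For $1\le l<d$, the array $(1-N_{l+1}+N_lN_{l+1})A$ is antisymmetric in $i_l,i_{l+1}$.

**(E3)** For $i_1<\dots<i_d$, we have $A(i_1,\dots,i_d)=A(n+1-i_d,\dots,n+1-i_1)$.

**(E4)** For $i_1<\dots<i_{d-1}<n$, we have $A(i_1,\dots,i_{d-1},n)=A_{n-1}(i_1,\dots,i_{d-1})$.

### Previous results

For $d=1$, Fischer [F1] derived the equations and proved that their solution is unique. This gave a new proof of the refined ASM theorem.

The main theorem of Fischer and Romik [FR, Theorem 1] is (E1) for $d=2$. They conjectured that (E1), (E4) and a near-symmetry property determine the numbers [FR, Conjecture 3].

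Fischer proved (E1) for all $d$ in [F2]. She then conjectured that (E1)–(E4) have a unique solution for all $n$ and $d$ [F3, Conjecture 1].

Explicit formulas are known for $d=2$ [KR, F2], and integral representations are known for general $d$ [CDP]. These describe a solution but do not give uniqueness. To my knowledge, both conjectures have remained open, the second for every $d\ge2$.

### New results

**Theorem 1 (Fischer's conjecture).** For all $n\ge d\ge1$, the array $A_n$ is the only solution of (E1)–(E4).

**Theorem 2 (the Fischer–Romik conjecture).** For $d=2$ and $n\ge3$, the array $A_n$ is the only solution of (E1), (E4) and the near-symmetry equations
$$A(n-1,1)=a_{n-2},\qquad A(n,2)=a_{n-2}-a_{n-1},$$
$$A(i,j)=A(n+1-j,n+1-i)\quad\text{for all other }(i,j).$$

Theorem 1 follows from a stronger statement. Let $\mathcal E$ be the space of complex solutions of (E2). We show in §6 that the entries at increasing tuples are coordinates on $\mathcal E$. The right sides of (E1) and (E3) define involutions $\rho$ and $\sigma$ of $\mathcal E$.

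**Theorem 3.** Let $n\ge d\ge1$.

(a) The operator $\rho\sigma$ has the same characteristic polynomial as the $d$-th exterior power of the matrix $\left(\binom{i+j-d}{i}\right)_{0\le i,j<n}$. Here $\binom xi=x(x-1)\cdots(x-i+1)/i!$.

(b) No eigenvector of $\rho\sigma$, for any eigenvalue, vanishes at all increasing tuples with $i_d=n$.

For $d=1$, equations (E1)–(E3) determine $A_n$ up to a scalar. For even $n$ and $d$ their solution space has dimension at least $\binom{n/2}{d/2}$ (see §6), so a different argument is needed.

We place $\rho\sigma$ in a commuting family of truncated Macdonald operators and compute the joint spectrum (Theorem 7). We then show that a counterexample to Theorem 3(b) would give a joint eigenvector for both sizes $n$ and $n-2$. The two spectra turn out to be incompatible.

The only facts about ASMs that we use are that $A_n$ satisfies the equations in Theorems 1 and 2 [FR, F2, F3].

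## 2. A space of symmetric polynomials

Sections 2 and 3 use a parameter $\tau\in\mathbb C$. The application has $\tau=1$. Put
$$\gamma z=\tau-\frac1z,\qquad b(u,v)=1-\tau v+uv,\qquad c(u,v)=\frac{b(u,v)}{u-v}.$$
In whatever variables $u_1,u_2,\dots$ are in use, write
$$\Delta=\prod_{i<j}(u_i-u_j),\qquad B=\prod_{i<j}b(u_i,u_j),\qquad E=\prod_iu_i,\qquad \Pi=\prod_i(1-u_i).$$
Let $J_M$ be the ideal of power series generated by the $u_i^M$. Let $\operatorname{ASym}$ denote the signed sum over permutations of the variables. Let $V_M$ be the space of one-variable polynomials of degree $<M$, identified with $\mathbb C[[u]]/(u^M)$.

Suppose $Q$ is symmetric and $\Delta^2Q$ is a power series. For a symmetric polynomial $S$ put
$$\langle Q,S\rangle_M=[E^{M-1}]\,\Delta^2QS,$$
where brackets denote coefficient extraction. Write $Q\sim_MQ'$ if $\langle Q-Q',S\rangle_M=0$ for all $S$.

This relation is preserved by multiplication by symmetric power series. Also $EQ\sim_{M+1}0$ if and only if $Q\sim_M0$. In particular $\sim_{M+1}$ implies $\sim_M$.

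It suffices to test against the Schur polynomials $S_\alpha=\operatorname{ASym}(u^\alpha)/\Delta$, where $\alpha_1>\dots>\alpha_d\ge0$. If $Q$ is itself a power series, then
$$\langle Q,S_\alpha\rangle_M=d!\,[E^{M-1}u^{-\alpha}]\,\Delta Q.\tag{1}$$
In that case $Q\sim_M0$ means $\Delta Q\in J_M$.

Let $W_M^d$ be the space of symmetric polynomials $P(u_1,\dots,u_d)$ of degree $<M$ in each variable that satisfy the *wheel condition*
$$P(z,\gamma z,u_3,\dots,u_d)=O(z)\qquad(z\to0).$$
The condition is empty for $d\le1$, so $W_M^1=V_M$. Define the Bethe wave functions
$$P_\lambda=\frac{\operatorname{ASym}(u^\lambda B)}{\Delta}=\sum_{w\in \mathfrak S_d}w\Big(u^\lambda\prod_{i<j}c(u_i,u_j)\Big).$$

**Lemma 4.** The $P_\lambda$ with $M>\lambda_1>\dots>\lambda_d\ge0$ form a basis of $W_M^d$. Every symmetric power series is $\sim_M$-equivalent to exactly one element of $W_M^d$.

*Proof.* The degree bound on $P_\lambda$ is clear. We have $c(\gamma z,z)=0$ and $c(z,\gamma z)=\tau$. The other factors $c$ stay bounded as $z\to0$ when the remaining variables are generic. So each surviving term of $P_\lambda(z,\gamma z,\dots)$ is $O(z^{\lambda_i-\lambda_j})$ for some $i<j$. Hence $P_\lambda\in W_M^d$.

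Since $\Delta P_\lambda$ equals $\operatorname{ASym}(u^\lambda)$ plus terms of higher degree, the $\Delta P_\lambda$ form a basis of the antisymmetric series modulo $J_M$. It remains to show that $P\in W_M^d$ and $P\sim_M0$ imply $P=0$.

We use induction on $M$. The cases $M=0$ and $d=1$ are trivial. Put $P_0=P|_{u_d=0}$. The coefficient of $z^{1-M}$ in $P(\gamma z,u_2,\dots,u_{d-1},z)$ is $\pm[u_1^{M-1}]P_0$, and it vanishes by the wheel condition. Thus $P_0\in W_{M-1}^{d-1}$. Setting $u_d=0$ in $\Delta P\in J_M$ gives $P_0\sim_{M-1}0$, so $P_0=0$.

Therefore $P=EP'$. As $z\cdot\gamma z=\tau z-1$, we have $P'\in W_{M-1}^d$. Also $P'\sim_{M-1}0$, so $P'=0$. ∎

Write $\partial:W_M^d\to W_{M-1}^{d-1}$ for setting one variable equal to $0$. Write $\lambda+1$ for adding $1$ to every part. From the definition of $P_\lambda$,
$$EP_\lambda=P_{\lambda+1},\qquad \partial P_{(\lambda+1,\,0)}=P_\lambda,\qquad \partial P_\lambda=0\ \text{ if }\lambda_d>0.\tag{2}$$

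The next lemma is a form of the known biorthogonality of Bethe wave functions (compare [TW]).

**Lemma 5.** For strictly decreasing $\kappa,\lambda\in\mathbb Z^d$ we have $[u^\kappa]\,\Delta P_\lambda/B=\delta_{\kappa\lambda}$.

*Proof.* We use induction on $d$, the case $d=1$ being trivial. For all $\kappa,\lambda\in\mathbb Z^d$ put $G(\kappa,\lambda)=[u^\kappa]\operatorname{ASym}(u^\lambda B)/B$. Let $\varepsilon_i$ be the unit vectors. Multiplication by $\sum_i(u_i+u_i^{-1})$ gives
$$\sum_{i,\pm}G(\kappa\pm\varepsilon_i,\lambda)=\sum_{i,\pm}G(\kappa,\lambda\pm\varepsilon_i).$$

The quotient $B/b(u_l,u_{l+1})$ and the product $B\,b(u_{l+1},u_l)$ are symmetric in $u_l,u_{l+1}$. These two facts give, respectively,
$$G(\kappa-\varepsilon_l,\lambda)+G(\kappa+\varepsilon_{l+1},\lambda)=\tau G(\kappa,\lambda)\quad\text{if }\kappa_l=\kappa_{l+1}+1,$$
$$G(\kappa,\lambda-\varepsilon_l)+G(\kappa,\lambda+\varepsilon_{l+1})=\tau G(\kappa,\lambda)\quad\text{if }\lambda_l=\lambda_{l+1}+1.$$

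Now restrict to strictly decreasing sequences. Let $H$ be their adjacency matrix under steps $\pm\varepsilon_i$, with diagonal entries $\tau\cdot\#\{l:\kappa_l=\kappa_{l+1}+1\}$. The three identities show that $G'=G-\mathrm{Id}$ commutes with $H$.

If $\kappa_d<\lambda_{d-1}$, only permutations fixing $d$ contribute to $G(\kappa,\lambda)$. In those terms the factors $b(u_i,u_d)$ cancel. So $G'(\kappa,\lambda)=0$ by the induction on $d$. This covers all pairs with $\kappa_d-\lambda_d\le0$.

For the other pairs use induction on $\kappa_d-\lambda_d$. The $(\kappa-\varepsilon_d,\lambda)$ entry of $HG'=G'H$ then reduces to $G'(\kappa,\lambda)=G'(\kappa-\varepsilon_d,\lambda-\varepsilon_d)$. Iterating brings us to the case $\kappa_d<\lambda_{d-1}$. ∎

## 3. A commuting family and its spectrum

### 3.1 A Baker–Akhiezer function

Lemma 6 below describes the Baker–Akhiezer function of the Macdonald operators at $t=q^{-1}$, due to Etingof–Styrkas [ES] and Chalykh [C]. We give a proof in the form we need. The invariance and uniqueness arguments follow [C], and the recursion is a raising operator in the spirit of [KN].

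Let $g\in SL_2(\mathbb C)$ have eigenvalues $s^{\pm1}$, where $s$ is not a root of unity. For $\mathbf x,\mathbf y\in\mathbb C^2$ write $[\mathbf x,\mathbf y]=\det(\mathbf x,\mathbf y)$. A *form of degree $r$* is a polynomial in $\mathbf x_1,\dots,\mathbf x_d$ that is homogeneous of degree $r$ in each $\mathbf x_i$.

For $I\subseteq\{1,\dots,d\}$, let $g_I$ substitute $g\mathbf x_i$ for $\mathbf x_i$ for all $i\in I$. With indeterminates $\theta_1,\dots,\theta_d$, put
$$\theta_I=\prod_{i\in I}\theta_i,\qquad c_I=\prod_{i\in I,\ j\notin I}\frac{[\mathbf x_i,g\mathbf x_j]}{[\mathbf x_i,\mathbf x_j]}.$$
Call a form $f$ *quasi-invariant* if $\theta_ig_if=\theta_jg_jf$ on $\mathbf x_i=\mathbf x_j$, for all $i\ne j$.

By *diagonal coordinates* we mean $\mathbf x_i=(x_i,1)$ in a basis of determinant $1$ in which $g=\operatorname{diag}(s,s^{-1})$. We write $e_k$ for the elementary symmetric functions.

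**Lemma 6.** There is a quasi-invariant form $\ell$ of degree $d-1$, with coefficients in $\mathbb C[\theta]$, such that
$$\sum_{|I|=k}c_I\theta_I\,g_I\ell=e_k(\theta)\,\ell\qquad(1\le k\le d).\tag{3}$$
In diagonal coordinates, $\ell$ is homogeneous of total degree $\binom d2$, and $\operatorname{ASym}_x\ell=C\,\Delta(\theta)\Delta(x)$ for a constant $C\neq0$.

*Proof.* **Invariance.** For forms $p,q$ of equal degree in one vector variable, put
$$L_{p,q}f=\sum_I\ \prod_{i\in I}p(\mathbf x_i)\prod_{j\notin I}q(\mathbf x_j)\ c_I\theta_I\,g_If.$$
We claim that $L_{p,q}$ maps quasi-invariant forms to quasi-invariant forms.

For $I'\subseteq\{3,\dots,d\}$, the simple poles of the terms $I'\cup\{1\}$ and $I'\cup\{2\}$ along $[\mathbf x_1,\mathbf x_2]=0$ cancel, by quasi-invariance. The same holds for every pair of indices, so $L_{p,q}f$ is a polynomial.

Next compare $\theta_1(L_{p,q}f)(g\mathbf x,\mathbf x,\dots)$ with $\theta_2(L_{p,q}f)(\mathbf x,g\mathbf x,\dots)$. Terms in which $I$ contains both or neither of $1,2$ agree, because $f$ is quasi-invariant. The term $I'\cup\{1\}$ of the first expression and the term $I'\cup\{2\}$ of the second vanish, because $c_I$ does. The two remaining terms are identical. This proves the claim.

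**Construction.** Put $\ell_1=1$ and $\ell_d=L_{p,q}\ell_{d-1}$, where the operator acts on the first $d-1$ variables and
$$p(\mathbf x)=[\mathbf x,g\mathbf x_d],\qquad q(\mathbf x)=\theta_d[\mathbf x_d,g\mathbf x].$$
The degrees of $\ell=\ell_d$ are as stated. Quasi-invariance remains to be checked only for pairs $(i,d)$, say $(1,d)$.

In $\theta_d\ell_d(\mathbf x,\dots,g\mathbf x)$ only terms $I=I'\cup\{1\}$ survive, where now $I'\subseteq\{2,\dots,d-1\}$. In $\theta_1\ell_d(g\mathbf x,\dots,\mathbf x)$ only terms $I=I'$ survive. With $I''=\{2,\dots,d-1\}\setminus I'$, both terms equal
$$\theta_1\theta_d\theta_{I'}[\mathbf x,g^2\mathbf x]\prod_{i\in I'}[\mathbf x_i,g^2\mathbf x]\prod_{j\in I''}\theta_d[\mathbf x,g\mathbf x_j]\prod_{i\in I',\,j\in I''}\frac{[\mathbf x_i,g\mathbf x_j]}{[\mathbf x_i,\mathbf x_j]}\;(g_{I'}\ell_{d-1})(g\mathbf x,\mathbf x_2,\dots).$$

**Leading terms.** Use diagonal coordinates. Order the variables by any total order $\succ$, and order monomials lexicographically. We claim that the leading term of $\ell_d$ is
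$$\prod_{i\succ j}(s^{-1}\theta_i-s\theta_j)\,x_i.\tag{4}$$

Assume this for $\ell_d$. Let $\epsilon_{ij}=1$ if $i\succ j$ and $\epsilon_{ij}=-1$ otherwise. The factor $(s^{-1}x_i-sx_j)/(x_i-x_j)$ of $c_I$ has leading term $s^{-\epsilon_{ij}}$. The operator $g_i$ multiplies (4) by $s^{\sum_{j\ne i}\epsilon_{ij}}$. Hence $c_Ig_I\ell_d$ has the same leading term as $\ell_d$. It follows that
$$L_{p,q}\ell_d\quad\text{and}\quad \ell_d\prod_i\big(\theta_ip(\mathbf x_i)+q(\mathbf x_i)\big)\quad\text{have the same leading term.}\tag{5}$$
This proves (4) for $\ell_{d+1}$, and so for all $d$.

By degree, $\operatorname{ASym}_x\ell$ is a multiple of $\Delta(x)$. By (4) and [M, III (1.4)], the multiple is
$$\operatorname{ASym}_\theta\prod_{i<j}(s^{-1}\theta_i-s\theta_j)=s^{-\binom d2}\prod_{j=1}^d\frac{1-s^{2j}}{1-s^2}\;\Delta(\theta).$$

**Eigenvalue equations.** Let $f=\sum f_\alpha x^\alpha\ne0$ be quasi-invariant. On each line parallel to $\varepsilon_i-\varepsilon_j$ we have
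$$\sum_\alpha f_\alpha\,(\theta_is^{2\alpha_i}-\theta_js^{2\alpha_j})=0.$$
So no such line meets the support of $f$ in exactly one point. Therefore the convex function
$$y\mapsto\max_{f_\alpha\ne0}\Big(y\alpha_1+\sum_{j\ge2}j\alpha_j\Big)$$
has a corner at each of $y=2,\dots,d$. Its slopes are nonnegative integers, so $\deg_{x_1}f\ge d-1$.

The leading coefficient of $f$ in $x_1$ is quasi-invariant in the other variables. By induction, the leading monomial of $f$ for the order $1\succ\dots\succ d$ is divisible by $x_1^{d-1}x_2^{d-2}\cdots x_{d-1}$.

For a scalar $y$, consider $f=L_{y,1}\ell-\prod_i(1+y\theta_i)\,\ell$. It is quasi-invariant and homogeneous of total degree $\binom d2$. By (5), it does not contain the monomial $x_1^{d-1}\cdots x_{d-1}$. So $f=0$, which is (3). ∎

### 3.2 The spectral theorem

Fix $m\in\mathbb C[[u]]$. For $f\in V_M$ define the power series
$$(\mathcal Tf)(u)=m(u)\,u^{M-1}f(\gamma u).$$
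Let $T:V_M\to V_M$ be $\mathcal T$ followed by reduction modulo $u^M$. Let $\mathcal T_I$ apply $\mathcal T$ in the variables $u_i$ with $i\in I$, and let $\mathcal T^\otimes$ apply it in all variables. Define
$$D_k=\sum_{|I|=k}\ \prod_{i\in I,\ j\notin I}c(u_i,u_j)\,c(u_j,u_i)\ \mathcal T_I .$$
Thus $D_d=\mathcal T^\otimes$. For $P\in W_M^d$, the product $\Delta^2D_kP$ is a symmetric power series.

**Theorem 7.** Let $1\le d\le M$, and let $\tau$ and $m$ be arbitrary. There are unique operators $\mathbf D_1,\dots,\mathbf D_d$ on $W_M^d$ with $\mathbf D_kP\sim_MD_kP$. They commute, and
$$\det\Big(y_0+\sum_ky_k\mathbf D_k\Big)=\prod_\Theta\Big(y_0+\sum_ky_ke_k(\Theta)\Big).$$
Here $\Theta$ runs over the $\binom Md$ choices of $d$ eigenvalues of $T$, listed with algebraic multiplicity. In particular, every joint eigenvector has eigenvalues $e_1(\Theta),\dots,e_d(\Theta)$ for one such $\Theta$.

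*Proof.* Uniqueness follows from Lemma 4. By (1) and Lemma 4, we may define $\mathbf D_kP$ by requiring
$$\langle\mathbf D_kP,S_\alpha\rangle_M=\langle D_kP,S_\alpha\rangle_M\qquad\text{whenever }\alpha_1<M.$$
In the basis $P_\lambda$, these operators depend continuously on $\tau$ and on the first $M$ coefficients of $m$. All the assertions are identities between continuous functions of these parameters. So it suffices to prove them on a dense set.

Take $\tau=s+s^{-1}$ with $s$ not a root of unity, and let $g=\begin{pmatrix}\tau&-1\\1&0\end{pmatrix}$. Put $\mathbf u=(u,1)$, and view $V_M$ as the forms of degree $M-1$. Then
$$[\mathbf u,\mathbf v]=u-v,\qquad[\mathbf u,g\mathbf v]=b(u,v),\qquad(\mathcal Tf)(u)=m(u)f(g\mathbf u).$$
Let $\operatorname{ev}(f)$ be the value of $f$ at $x=0$ in diagonal coordinates. Assume that $m(0)\neq0$, that $T$ has simple spectrum, and that $\operatorname{ev}$ kills no eigenvector of $T$.

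These assumptions are Zariski open in $m$, since the last one says that $\operatorname{ev}$ is a cyclic covector. We check that they can be met. For $m=1$, the operator $T=g$ has simple spectrum. Its eigenvectors $f_j$ are units modulo $u^M$, because $u=0$ is not fixed by $\gamma$. So we can choose $h$ with $\operatorname{ev}(hf_j\bmod u^M)\ne0$ for all $j$. For $m=1+\eta h$, any eigenpair $(\theta,f)$ of $T$ satisfies
$$(\theta-s^{1-M})\operatorname{ev}(f)=\eta\,\operatorname{ev}(h\cdot gf\bmod u^M).$$
For small $\eta\ne0$, the eigenvector $f$ is close to some $f_j$ up to scale, so the right side is nonzero. Hence $\operatorname{ev}(f)\ne0$.

Now choose $d$ eigenpairs $(\theta_i,f_i)$ of $T$, and write $\Theta=\{\theta_1,\dots,\theta_d\}$. Specialize $\ell$ to these $\theta_i$ and set
$$\Psi=\ell\cdot f_1(\mathbf u_1)\cdots f_d(\mathbf u_d),\qquad X=\operatorname{ASym}\Psi,\qquad P_\Theta=X/\Delta.$$
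Then $P_\Theta$ is symmetric and has degree $<M$ in each variable. It is nonzero, because in diagonal coordinates the lowest homogeneous part of $X$ is $C\Delta(\theta)\Delta(x)\prod_i\operatorname{ev}(f_i)$.

Next we check the wheel condition. Write $\mathbf z=(z,1)$, and pair the terms of $X(g\mathbf z,\mathbf z,\mathbf u_3,\dots)$ that differ by exchanging the first two arguments. We have $m(z)f_i(g\mathbf z)\equiv\theta_if_i(\mathbf z)\pmod{z^M}$. So each pair cancels modulo $z^M$, by quasi-invariance of $\ell$. Since $\Delta(g\mathbf z,\mathbf z,\mathbf u_3,\dots)$ is not divisible by $z$, we get $z^{M-1}P_\Theta(\gamma z,z,\dots)=O(z^M)$. Thus $P_\Theta\in W_M^d$.

Finally, $g_I\Delta=\Delta\prod_{i\in I,j\notin I}c(u_j,u_i)$. Therefore
$$\Delta^2D_kP_\Theta=\sum_{|I|=k}\Delta\,c_I\prod_{i\in I}m(u_i)\ g_IX.$$
Each $\Delta c_I$ is a polynomial, so (3) gives
$$\sum_{|I|=k}\Delta\,c_I\prod_{i\in I}m(u_i)\ g_I\Psi\equiv e_k(\Theta)\,\Delta\Psi\pmod{J_M}.$$
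Summing over permutations of the variables gives $D_kP_\Theta\sim_Me_k(\Theta)P_\Theta$.

The $\binom Md$ vectors $P_\Theta$ have distinct joint eigenvalues. So they form a basis of $W_M^d$, and all the assertions follow. ∎

## 4. Two involutions

From now on $\tau=1$, so $\gamma^3$ is the identity. Put $\bar u=u/(u-1)=1/\gamma u$. One checks that
$$1-\bar u=(1-u)^{-1},\qquad c(\bar v,\bar u)=c(u,v)=c(1/v,1/u).$$
In $r$ variables we also have $\Delta(\bar u)=\pm\Pi^{1-r}\Delta(u)$.

For an integer $\nu$, define involutions $\rho_\nu$ and $\sigma$ of $W_M^d$ by
$$\rho_\nu P\sim_M\Pi^{-\nu}P(\bar u_1,\dots,\bar u_d),\qquad \sigma P=E^{M-1}P(1/u_1,\dots,1/u_d).$$
We have $\sigma P_\lambda=P_{\lambda^*}$, where $\lambda^*_k=M-1-\lambda_{d+1-k}$. The involution $\rho_\nu$ commutes with $\partial$.

We apply Theorem 7 to
$$(\mathcal T_{M,\nu}f)(u)=(1-u)^{-\nu}\,\bar u^{M-1}f(1/\bar u),$$
whose truncation we call $T_{M,\nu}$. For this choice $\mathbf D_d=\rho_\nu\sigma$. Direct substitution gives, for $f\in V_M$,
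$$\mathcal T_{M+2,\nu-1}(uf)=-u\,\mathcal T_{M,\nu}f,\qquad \mathcal T_{M+1,\nu-2}\big((1-u)f\big)=-(1-u)\,\mathcal T_{M,\nu}f.\tag{6}$$

Throughout we write
$$\mu=\nu-M-1.$$
Let $\zeta=e^{i\pi/3}$, and let $\Sigma_k$ be the multiset $\{\zeta^{k-1-2j}:0\le j<k\}$.

**Lemma 8.** The operator $T_{M,\nu}$ is similar to the matrix $\left(\binom{\mu+i+j}{i}\right)_{0\le i,j<M}$. If $k=\max(0,-\mu)\le M$, its spectrum consists of $\Sigma_k$ and $M-k$ positive real numbers.

A related conjugation is used in [F1].

*Proof.* Use the bilinear form $[u^{M-1}]fh$ on $V_M$. The involution $\sigma$ is self-adjoint. For $l=M-1-i-j\ge0$,
$$[u^{M-1}]\,u^j\rho_\nu(u^i)=(-1)^i\binom{\nu+i+l-1}{l}=(-1)^{M-1}[u^{M-1}]\,u^i\rho_{2-M-\nu}(u^j).$$
So the adjoint of $T_{M,\nu}=\rho_\nu\sigma$ is $(-1)^{M-1}\sigma\rho_{2-M-\nu}$.

Conjugate by the involution $R=\rho_{1-M}$. We have $(R\sigma Rf)(u)=(-1)^{M-1}f(1-u)$ and $R\rho_{2-M-\nu}R=\rho_{\mu+1}$. Hence $T_{M,\nu}$ is similar to
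$$f\longmapsto\rho_{\mu+1}\big(f(1-u)\big)=(1-u)^{-\mu-1}f\Big(\frac1{1-u}\Big)\bmod u^M.$$
This operator has the stated matrix.

If $\mu=-k<0$, the operator preserves $V_k$. It acts there as the $(k-1)$-st symmetric power of a $2\times2$ matrix with trace $1$ and determinant $1$. This gives the eigenvalues $\Sigma_k$.

In all cases, the matrix on $V_M/V_k$ has entries $(\mu+i+j)!/\big(i!\,(\mu+j)!\big)$ for $k\le i,j<M$. This is the positive definite moment matrix $\big(\int_0^\infty y^{\mu+i+j}e^{-y}dy\big)$ multiplied on both sides by positive diagonal matrices. So its eigenvalues are positive. ∎

**Lemma 9.** Let $M\ge1$.

(a) Suppose a multiset $\Theta$ lies in the spectrum of $T_{M,\nu}$ and $-\Theta$ lies in the spectrum of $T_{M+2,\nu-1}$. If $\mu\ge0$, then $\Theta$ is empty. If $\mu=-k$ with $0<k<M$, then $|\Theta|\le k+1$.

(b) If $\mu\ge0$ and $Z\in V_M\otimes V_M$ satisfies $\mathcal T_{M,\nu}^\otimes Z\equiv Z\pmod{J_{M+1}}$, then $Z=0$.

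*Proof.* (a) The operator $T_{M+2,\nu-1}$ has parameter $\mu-3$. If $\mu\ge0$, all elements of $\Theta$ are positive. But $\Sigma_1,\Sigma_2,\Sigma_3$ contain no negative number, so $\Theta$ is empty.

Let $\mu=-k$. The elements of $\Theta$ that are not positive reals lie in $\Sigma_k$, with multiplicity. The positive ones lie in $-\Sigma_{k+3}$, so they equal $1$. The multiset $-\Sigma_{k+3}$ is $\Sigma_k$ together with three pairwise distinct numbers. Hence $\Theta$ is contained in $\Sigma_k$ with one extra copy of $1$.

(b) Reduction of $\mathcal T_{M,\nu}$ modulo $u^{M+1}$ is an injective map $\tilde T:V_M\to V_{M+1}$. Let $U\subseteq V_M$ be the column space of $Z$. The column space of $(\tilde T\otimes\tilde T)Z$ is $\tilde TU$, so $\tilde TU=U$.

If $U\ne0$, there is a nonzero $f\in V_M$ with $\tilde Tf=\theta f$. Then $T_{M,\nu}f=\theta f$, and $T_{M+2,\nu-1}(uf)=-\theta uf$ by (6). This contradicts (a). ∎

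## 5. The vanishing theorem

For $t\in\mathbb C\setminus\{0\}$ define
$$K=K^d_{M,\nu}(t)=\{Y\in W_M^d:\ \mathcal T_{M,\nu}^\otimes Y\sim_{M+1}tY\}.$$
Its elements satisfy the eigenvalue equation to one order more than usual.

Let $D_k,\mathbf D_k$ be the operators for $(M,\nu)$, and $D'_k,\mathbf D'_k$ those for $(M+2,\nu-1)$. By (6),
$$D'_k(EY)=(-1)^kE\,D_kY.\tag{7}$$
We claim that
$$EK=\{X\in W_{M+2}^d:\ \partial X=0,\ \ \rho_{\nu-1}\sigma X=(-1)^dtX\}.\tag{8}$$

Indeed, if $X$ lies in the right side, then $\sigma X=(-1)^dt\rho_{\nu-1}X$, so also $\partial\sigma X=0$. By (2), $X$ involves only $P_\lambda$ with $\lambda_d\ge1$ and $\lambda_1\le M$. Hence $X=EY$ with $Y\in W_M^d$. For such $X$, the eigenvalue equation is equivalent to $Y\in K$, by (7).

**Proposition 10.** If $d\ge1$, $M\ge0$ and $\mu\ge3-d$, then $K^d_{M,\nu}(t)=0$ for every $t\ne0$.

*Proof.* We may assume $M\ge d$, since otherwise $W_M^d=0$. We use induction on $d$. For $d\ge2$ define
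$$\omega Y=[z^1]\,Y(z,\gamma z,u_3,\dots,u_d).$$
This polynomial inherits the wheel condition in the remaining variables, so $\omega Y\in W_M^{d-2}$. For $d=1$ put $\omega=0$.

Step 1 shows that $\omega K=0$ implies $K=0$. Steps 2 and 3 show that $\omega K=0$.

### Step 1. If $\omega K=0$, then $K=0$.

Let $Y\in K$. Since $(1-z)(1-\gamma z)=(1-z)/z$ and $\omega Y=0$, we have $\Pi Y\in W_{M+1}^d$.

Apply Theorem 7 for $(M+1,\nu-2)$ to $\Pi Y$. By (6), it shows that $\Pi D_kY$ is $\sim_{M+1}$-equivalent to a polynomial. Dividing by $\Pi$ and using Lemma 4, we find $Z\in W_{M+1}^d$ with $D_kY\sim_{M+1}Z$. By (7),
$$\mathbf D'_k(EY)=(-1)^kEZ.$$

The operator $\mathbf D'_k$ commutes with $\mathbf D'_d=\rho_{\nu-1}\sigma$, and $\partial(EZ)=0$. So (8) gives $Z\in K$. In particular $Z\in W_M^d$, and $Z\sim_MD_kY$ shows that $Z=\mathbf D_kY$.

Thus $K$ is invariant under the commuting operators $\mathbf D_k$, and
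$$\mathbf D'_k(EY)=(-1)^kE\,\mathbf D_kY\qquad(Y\in K).$$
If $K\ne0$, it contains a joint eigenvector. Theorem 7, applied at both sizes, gives a multiset $\Theta$ of size $d$ as in Lemma 9(a). That lemma says $\Theta$ is empty if $\mu\ge0$, and $|\Theta|\le1-\mu\le d-2$ if $\mu<0$. This is a contradiction.

### Step 2. If $d\ge3$, then $\omega K=0$.

Let $Y\in K$ and $w=\omega Y$. We will show that $w/\Pi$ solves a problem of the same type in $d-2$ variables. All signs $\pm$ in this step depend only on $d$ and $M$.

**An embedding.** Define $\iota:W_M^{d-2}\to W_{M+1}^{d-1}$ by $\iota P_\lambda=P_{(M,\lambda)}$. Expand according to the variable that carries the exponent $M$, and use $b(0,v)=1-v$. This gives
$$\Delta\,\iota w\equiv\sum_{k=1}^{d-1}(-1)^{k-1}u_k^M\,(\Pi\Delta w)(u_1,\dots,\widehat{u_k},\dots,u_{d-1})\pmod{J_{M+1}}.\tag{9}$$

Substitute $\bar u$ for $u$ in (9) and multiply by $\Pi^{d-1-\nu}$. The left side becomes $\pm\Delta\,\Pi^{1-\nu}(\iota w)(\bar u)$. Modulo $J_{M+1}$, the right side becomes $\pm$ the same sum with $w$ replaced by $\Pi^{-\nu}w(\bar u)$. Replacing that series by $\rho_\nu w$ changes no coefficient whose exponents are distinct and at most $M$. Hence
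$$\rho_{\nu-1}\iota w=\pm\iota\rho_\nu w.\tag{10}$$

**A residue computation.** Put $X'=\mathbf D'_1(EY)$. We claim that
$$\partial X'=\pm\iota w.\tag{11}$$
Take $M+1=\alpha_1>\alpha_2>\dots>\alpha_d\ge0$. By (1),
$$\langle X',S_\alpha\rangle_{M+2}=\pm d!\,[u_2^{M-\alpha_2}\cdots u_d^{M-\alpha_d}]\,(\Delta\,\partial X')(u_2,\dots,u_d).\tag{12}$$
By (7) and symmetry, the same pairing equals $-d\,[E^M]\operatorname{ASym}(u^\alpha)\,G$, where
$$G=\Delta(u_2,\dots,u_d)\prod_{j>1}\frac{b(u_1,u_j)\,b(u_j,u_1)}{u_j-u_1}\ \mathcal T_{\{1\}}Y .$$

Expand $G$ as a power series in $u_1$ whose coefficients are Laurent series in the other variables. Monomials of $\operatorname{ASym}(u^\alpha)$ that contain $u_1^{M+1}$ then contribute nothing. Those that contain $u_j^{M+1}$ contribute the same amount for each $j\ge2$.

For $j=2$ we need $[u_2^{-1}]G$, which is the value of $(u_2-u_1)G$ at $u_2=u_1$. Writing $z=u_1$, we obtain
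$$[u_2^{-1}]G=\pm\Delta(u_3,\dots,u_d)\,b(z,z)^2\prod_{j\ge3}b(z,u_j)b(u_j,z)\cdot\frac{\bar z^{M-1}}{(1-z)^{\nu}}\,Y(\gamma z,z,u_3,\dots,u_d).$$
This equals $\pm z^M(\Pi\Delta w)(u_3,\dots,u_d)+O(z^{M+1})$.

So only monomials containing $u_1^0$ contribute. The pairing is therefore $0$ if $\alpha_d>0$. If $\alpha_d=0$, it is
$$\pm d!\,[u_3^{M-\alpha_2}\cdots u_d^{M-\alpha_{d-1}}]\,\Pi\Delta w.$$
Comparing with (12) and (9) gives $\partial X'\sim_{M+1}\pm\iota w$. Lemma 4 now gives (11).

**The polynomial $w$ satisfies an eigenvalue equation.** Since $\mathbf D'_1$ commutes with $\rho_{\nu-1}\sigma$, we have $\sigma X'=(-1)^dt\rho_{\nu-1}X'$. Apply $\partial$ and use (10) and (11):
$$\partial\sigma X'=\pm t\,\iota\rho_\nu w.$$
The coefficient of $P_{(M,\lambda)}$ on the left is the coefficient of $P_{(M+1,\lambda^*+1,0)}$ in $X'$, where $\lambda^*$ is taken for size $M$. By (11), this is $\pm$ the coefficient of $P_{\lambda^*}$ in $w$. Hence $\sigma w=\pm t\rho_\nu w$, that is,
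$$\mathcal T_{M,\nu}^\otimes w\sim_M\pm tw.\tag{13}$$

**The polynomial $w$ is divisible by $\Pi$.** Consider $Y(z,\gamma z,\gamma^2z,u_4,\dots,u_d)$ as a rational function of $z$, where $\gamma^2z=1/(1-z)$. It is $\gamma$-invariant. Its only possible poles are $0,1,\infty$, and these form a single $\gamma$-orbit. Near $0$ it equals $z\,w(1,u_4,\dots,u_d)+O(z^2)$. So it has no poles and vanishes identically. Therefore $w(1,u_4,\dots,u_d)=0$.

Thus $w=\Pi Y_1$, and $Y_1\in W_{M-1}^{d-2}$. By (6) and (13),
$$Y_1\in K^{d-2}_{M-1,\nu+2}(\pm t).$$
This space has parameter $\mu+3\ge3-(d-2)$, so it is zero by induction. Hence $w=0$.

### Step 3. If $d=2$, then $\omega K=0$.

Here $\mu\ge1$. Suppose that $Y\in K$ and that the scalar $w=\omega Y$ is nonzero. Call the variables $u,v$, and put $T=T_{M+1,\nu-1}$. For every $Q\in V_M\otimes V_M$,
$$\mathcal T^\otimes_{M+1,\nu-1}\big((u-v)Q\big)=(u-v)\,\mathcal T^\otimes_{M,\nu}Q.\tag{14}$$
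So the antisymmetric tensor $X=(u-v)Y\in V_{M+1}\otimes V_{M+1}$ satisfies $(T\otimes T)X=tX$. The operator $T$ has parameter $\mu-2\ge-1$. By Lemma 8 its eigenvalues are positive, so $t>0$.

The tensor $Z=(1\otimes T-T\otimes1)X$ is symmetric, and $(T\otimes T)Z=tZ$. Its diagonal $f(z)=Z(z,z)$ has degree at most $2M$. Modulo $z^{M+1}$ we have
$$f(z)\equiv2(1-z)^{1-\nu}\bar z^M(z-\gamma z)\,Y(z,\gamma z)\equiv2(-1)^Mw\,z^M$$
and
$$(1-z)^{2-2\nu}\,\bar z^{2M}f(1/\bar z)\equiv tf(z).$$
The second congruence, combined with the first, forces $\deg f\le M$ and $t=(-1)^M$. Hence $M$ is even, $t=1$, and $f=2wz^M$.

We now construct another invariant tensor with the same diagonal. Put $\xi_j=(\nu-2+j)!\,u^j$ and
$$\Omega=\sum_{j=0}^M(-1)^j\,\xi_j\otimes\xi_{M-j}.$$
Because $M$ is even, $\Omega$ is symmetric and is fixed by $\sigma\otimes\sigma$.

Define $L\xi_j=\xi_{j+1}$ for $j<M$ and $L\xi_M=0$. Then $\rho_{\nu-1}\xi_j=(-1)^j\exp(L)\xi_j$, and $L\otimes1+1\otimes L$ kills $\Omega$. So $\Omega$ is fixed by $\rho_{\nu-1}\otimes\rho_{\nu-1}$, and hence by $T\otimes T$. Moreover,
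$$\Omega(z,z)=z^M\int_0^\infty\!\!\int_0^\infty(xy)^{\nu-2}e^{-x-y}\,\frac{x^{M+1}+y^{M+1}}{x+y}\,dx\,dy\ne0.$$

So there is $\beta\neq0$ such that $Z-\beta\Omega$ vanishes on the diagonal. Write $Z-\beta\Omega=(u-v)Z'$, with $Z'\in V_M\otimes V_M$ antisymmetric.

By (14), the antisymmetric series $R=\mathcal T_{M,\nu}^\otimes Z'-Z'$ satisfies $(u-v)R\in J_{M+1}$. Thus its coefficients $R_{ij}$ with $0\le i,j\le M$ depend only on $i+j$. By antisymmetry they vanish. Lemma 9(b) gives $Z'=0$, so $Z=\beta\Omega$ is a nonsingular matrix.

On the other hand, in matrix notation $TXT^{\mathsf T}=X$, so
$$Z=XT^{\mathsf T}-TX=X\big(T^{\mathsf T}-(T^{\mathsf T})^{-1}\big).$$
The matrix $X$ is antisymmetric of odd order $M+1$, so $Z$ is singular. This contradiction completes the proof of Proposition 10. ∎

## 6. Proofs of the main theorems

Put $\nu_0=n-d+1$. Encode an array $A$ by
$$F=\sum_i A(i_1,\dots,i_d)\,u_1^{n-i_1}\cdots u_d^{n-i_d}\pmod{J_n}.$$
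The shift $N_l$ becomes multiplication by $u_l$. So (E2) says that $b(u_l,u_{l+1})F$ is antisymmetric in $u_l,u_{l+1}$ for each $l$. Since $B/b(u_l,u_{l+1})$ is a unit that is symmetric in these two variables, (E2) holds exactly when $BF$ is antisymmetric modulo $J_n$.

By Lemma 4, the relation
$$BF\equiv\Delta P\pmod{J_n}$$
defines an isomorphism $\mathcal E\to W_n^d$, $A\mapsto P$. By Lemma 5,
$$P=\sum_{n>\lambda_1>\dots>\lambda_d\ge0}A(n-\lambda_1,\dots,n-\lambda_d)\,P_\lambda.$$

Thus the entries at increasing tuples are coordinates on $\mathcal E$. The reflection in (E3) becomes the involution $\sigma$ of $W_n^d$. Vanishing at all increasing tuples with $i_d=n$ becomes $\partial P=0$.

To translate (E1), note that
$$[u^{n-i}]\,(1-u)^{-\nu_0}\bar u^{\,n-j}=(-1)^{n+j}\binom{2n-i-d}{j-i}.$$
So the right side of (E1) is encoded by $\Pi^{-\nu_0}F(\bar u_d,\dots,\bar u_1)$. Since $c(\bar v,\bar u)=c(u,v)$, this substitution fixes $\Delta/B$. Hence $\rho$ preserves $\mathcal E$ and becomes $\rho_{\nu_0}$.

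**Proof of Theorem 3.** We have shown that $\rho\sigma$ is the operator $\mathbf D_d$ for $(n,\nu_0)$, whose parameter is $\mu=-d$. Part (a) follows from Theorem 7 and Lemma 8.

Part (b) is trivial for $n=1$. For $n\ge2$, take $M=n-2$ and $\nu=\nu_0+1$, so that $\mu=3-d$. By (8), an eigenvector $P$ with $\partial P=0$ lies in $EK^d_{M,\nu}(t)$ for some $t\ne0$. This space is zero by Proposition 10. ∎

**Proof of Theorem 1.** The difference of two solutions lies in $\mathcal E$ and is fixed by $\rho$ and $\sigma$. By (E4), it vanishes at all increasing tuples with $i_d=n$. By Theorem 3(b), it is zero. ∎

**Proof of Theorem 2.** Let $F(u,v)$ encode the difference of two solutions. The two exceptional entries are mirror images of each other, and both are $0$ in the difference. Hence
$$F(u,v)=(uv)^{n-1}F(1/v,1/u),\qquad F(u,v)\equiv\Pi^{1-n}F(\bar v,\bar u)\pmod{J_n}.$$

By (E4), $F(u,0)$ is a constant $C$. The congruence then gives $F(0,v)\equiv C(1-v)^{1-n}\pmod{v^n}$. The coefficient of $v^{n-2}$ is the exceptional entry at $(n,2)$, so $C=0$.

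Thus $F$ is divisible by $uv$. The first identity shows that $F=uvZ$ with $Z\in V_{n-2}\otimes V_{n-2}$. The two identities together give $\mathcal T_{n,n-1}^\otimes F\equiv F\pmod{J_n}$. By (6), $\mathcal T_{n-2,n}^\otimes Z\equiv Z\pmod{J_{n-1}}$. Lemma 9(b), with $\mu=1$, gives $Z=0$. ∎

**Remark.** Let $n$ and $d$ be even. The trace of $\sigma$ counts the symmetric $d$-subsets of $\{1,\dots,n\}$, so it is $\binom{n/2}{d/2}$. The involution $\rho$ is triangular in the basis $P_\lambda$, with diagonal entries $(-1)^{|\lambda|-\binom d2}$. Its trace is the Gaussian binomial coefficient $\binom nd_q$ at $q=-1$, which is also $\binom{n/2}{d/2}$. The fixed spaces of $\rho$ and $\sigma$ therefore meet in dimension at least $\binom{n/2}{d/2}$. So (E4) cannot in general be replaced by a single normalization, as it can for $d=1$.

## References

- [C] O. Chalykh, *Macdonald polynomials and algebraic integrability*, Adv. Math. 166 (2002); arXiv:math/0212313.
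- [CDP] F. Colomo, G. Di Giulio and A. G. Pronko, *Six-vertex model on a finite lattice: integral representations for nonlocal correlation functions*, Nucl. Phys. B 972 (2021).
- [ES] P. Etingof and K. Styrkas, *Algebraic integrability of Macdonald operators and representations of quantum groups*, Compositio Math. 114 (1998).
- [F1] I. Fischer, *A new proof of the refined alternating sign matrix theorem*, J. Combin. Theory Ser. A 114 (2007); arXiv:math/0507270.
- [F2] I. Fischer, *Refined enumerations of alternating sign matrices: monotone $(d,m)$-trapezoids with prescribed top and bottom row*, J. Algebraic Combin. 33 (2011); arXiv:0907.0401.
- [F3] I. Fischer, *Linear relations of refined enumerations of alternating sign matrices*, J. Combin. Theory Ser. A 119 (2012); arXiv:1008.0527. Numbering follows the arXiv version.
- [FR] I. Fischer and D. Romik, *More refined enumerations of alternating sign matrices*, Adv. Math. 222 (2009); arXiv:0903.5073.
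- [KN] A. N. Kirillov and M. Noumi, *Affine Hecke algebras and raising operators for Macdonald polynomials*, Duke Math. J. 93 (1998).
- [KR] M. Karklinsky and D. Romik, *A formula for a doubly refined enumeration of alternating sign matrices*, Adv. in Appl. Math. 45 (2010); arXiv:0906.3405.
- [M] I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford University Press, 1995.
- [TW] C. A. Tracy and H. Widom, *Integral formulas for the asymmetric simple exclusion process*, Comm. Math. Phys. 279 (2008).
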